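\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,float,hyperref}

\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Spherical Discrepancy and Covering Lower Bounds\\ from the Newtonian Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones and McPartlon gave a deterministic polynomial-time algorithm which, given $m\ge 16n$ unit vectors in $\R^n$, finds a unit vector whose inner product with each of them is at most $\sqrt{2\ln(m/n)/n}\,(1+O(1/\log\frac mn))$. We give a short proof of this theorem. Place equal charges at the input vectors, start at the origin, and walk downhill in their Newtonian potential without approaching any charge that is already close. A one-paragraph maximum principle shows that the walk cannot get stuck. The proof improves the error factor to $1+4/n$. It also gives their lower bound for covering the sphere by caps directly, with no passage through Gaussian space, and extends it from caps of volume $2^{-o(\sqrt n)}$ to caps of volume $2^{-n}$.
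\end{abstract}

\section{Introduction}

An instance of \textsc{Spherical Discrepancy} is a list of points $v_1,\dots,v_m$ on the unit sphere $S^{n-1}\subset\R^n$, and its value is
\[ \min_{u\in S^{n-1}}\max_i\ip{v_i}{u}. \]
The problem can be read as a question about covering. The \emph{cap} with pole $v$ and angular radius $\theta<\pi/2$ consists of the $u\in S^{n-1}$ with $\ip vu\ge\cos\theta$. A solution of value less than $\cos\theta$ is therefore a point missed by all the caps with poles $v_i$.

We will trade the caps for Euclidean balls. For unit vectors $u$ and $v$,
\begin{equation}\label{eq:ball}
\norm{(\cos\theta)u-v}^2-\sin^2\theta=2\cos\theta\,\bigl(\cos\theta-\ip vu\bigr).
\end{equation}
So it suffices to find a point of norm $\cos\theta$ outside the balls of radius $\sin\theta$ centered at the $v_i$. The origin is outside these balls, and the task is to escape from it. The natural guide for such an escape is the harmonic function $\sum_i\norm{x-v_i}^{2-n}$.

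\subsection{Prior Work on \textsc{Spherical Discrepancy}}

A random unit vector has value at most about $\sqrt{2\ln m/n}$. Replacing $m$ by $m/n$ is the analogue of Spencer's theorem~\cite{Spe85}. With an unspecified constant in front, the resulting bound follows from the volume estimates of~\cite{BF88,CP88,Glu88}. Jones and McPartlon obtained the optimal constant, constructively.

\begin{thm}[{\cite[Theorem 5]{JM20}}]\label{thm:jm}
There is a deterministic $\mathrm{poly}(m,n)$-time algorithm which, given $v_1,\dots,v_m\in S^{n-1}$ with $m\ge16n$, outputs $u\in S^{n-1}$ with
\[ \max_i\ip{v_i}{u}\le\sqrt{\frac{2\ln\frac mn}{n}}\left(1+O\left(\frac1{\log\frac mn}\right)\right). \]
\end{thm}

We know of no earlier proof other than theirs. It refines the multiplicative weights algorithm of Levy, Ramadas and Rothvoss~\cite{LRR17}, which derandomizes the walk of Lovett and Meka~\cite{LM15}. Each step is orthogonal to the current point, to a gradient, to the heavy inputs, and to the top eigenvectors of a weighted covariance matrix. A discount factor on the weights is tuned against an eigenvalue estimate.

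From these works we keep the idea of taking small steps orthogonal to the dangerous constraints, and the dimension count in Lemma~\ref{lem:laplace} is the counterpart of the trace estimate in~\cite{JM20}. Inverse powers of slacks were used as discrepancy potentials by Bansal, Laddha and Vempala~\cite{BLV22}; see also Pesenti and Vladu~\cite{PV23}. Reis and Song~\cite{RS26} prove discrepancy bounds by examining the minimizers of a potential. Subtracting $\norm x^2$ to force strict descent is the textbook device for proving the weak maximum principle.

What we add is the combination of~\eqref{eq:ball} with the Newtonian kernel. Harmonicity takes the place of the discount factor, the eigenvalue estimate, and three of the four families of orthogonality constraints. It also produces the sharp constant with no parameter to optimize.

\subsection{Prior Work on Sphere Covering Lower Bounds}

If $m$ caps of normalized volume $\delta$ cover the sphere, their \emph{density} $m\delta$ is at least $1$. The simplex bound of Coxeter, Few and Rogers~\cite{CFR59} suggests that it is always $\Omega(n)$. This is known when $m$ is superexponential in $n$, while coverings of density $O(n\log n)$ exist for every radius; see~\cite{BW03,LSS25}. Jones and McPartlon~\cite[Theorem 7]{JM20} proved $m\delta=\Omega(n/\sqrt{\log(1+m/n)})$ for $2^{-o(\sqrt n)}\le\delta<1/2$. The restriction on $\delta$ enters through a comparison between caps and Gaussian halfspaces.

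\subsection{Our Results and Organization of the Paper}

In Section~\ref{sec:alg} we prove the following statement, which has no error term, and deduce Theorem~\ref{thm:jm} from it.

\begin{thm}\label{thm:main}
Let $m\ge n\ge3$, and define $\theta\in(0,\pi/2)$ by $m\sin^{n-2}\theta=n-2$. There is a deterministic $\mathrm{poly}(m,n)$-time algorithm which, given $v_1,\dots,v_m\in S^{n-1}$, outputs $u\in S^{n-1}$ with
\[ \max_i\ip{v_i}{u}<\cos\theta\le\sqrt{\frac{2}{n-2}\ln\frac{m}{n-2}}. \]
\end{thm}

In Section~\ref{sec:cover} we recover the covering bound of~\cite{JM20} in a wider range.

\begin{thm}\label{thm:cover}
Let $n\ge3$. If $m$ caps of angular radius $\varphi<\pi/2$ and normalized volume $\delta$ cover $S^{n-1}$, then
\[ m\delta\ge\frac{(n-2)\sin\varphi}{5(1+\sqrt n\cos\varphi)}. \]
If moreover $\delta\ge2^{-n}$, then $m\delta=\Omega\bigl(n/\sqrt{\log(1+m/n)}\bigr)$.
\end{thm}

For a fixed radius $\varphi$, a case left open in~\cite{JM20}, the density is thus $\Omega(\sqrt n)$. Section~\ref{sec:questions} poses a remaining question. The proofs use only calculus and linear algebra. All implied constants are absolute, except in the fixed-radius bound just stated, and $\log$ is to base $2$.

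\section{The Newtonian Potential for \textsc{Spherical Discrepancy}}
\label{sec:alg}

\subsection{The Algorithm}

Given a radius $r>0$, define
\[ w_i(x)=\left(\frac{r}{\norm{x-v_i}}\right)^{n-2},\qquad \Phi(x)=\sum_{i=1}^m w_i(x),\qquad \Psi(x)=\Phi(x)-\norm x^2. \]
Call the index $i$ \emph{near} at $x$ if $\norm{x-v_i}\le r$, and \emph{far} otherwise. Let $E(x)$ be the orthogonal complement of the vectors $x-v_i$ with $i$ near. By Pythagoras, a step in $E(x)$ can only increase the distance to a near pole.

\begin{algorithm}[H]
Descent for \textsc{Spherical Discrepancy}\\
$x\gets0$\\
\textbf{while} $\norm x<\cos\theta$:\\
\hspace*{2em}take any orthonormal basis $e_1,\dots,e_d$ of $E(x)$\\
\hspace*{2em}$x\gets$ a point minimizing $\Psi$ among the $2d$ candidates $x\pm\eps e_j$\\
\textbf{return} $x/\norm x$
\end{algorithm}

Write $s=\sin\theta$, so that $s\ge s^{n-2}\ge1/m$. The analysis needs only
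\begin{equation}\label{eq:param}
mr^{n-2}\le n-1,\qquad 0<\eps\le s^2/n^3,\qquad r\ge s+4\eps.
\end{equation}
Take equality in the first two upper bounds. The last condition then holds with room to spare: $r/s=\bigl(\frac{n-1}{n-2}\bigr)^{1/(n-2)}\ge1+\frac1{n(n-2)}$, so $r-s\ge\frac{n^2}{n-2}\,\eps\ge8\eps$. Note also that $r<1$.

\subsection{Runtime Analysis}

We will see that there are $O(n/\eps^2)=O(n^7/s^4)$ iterations, each with fewer than $n$ near indices. An iteration takes $O(mn^2)$ arithmetic operations and square roots. The total is $O(mn^9/s^4)$, which is polynomial because $1/s\le m$. For $m\le2^{O(n)}$ it is $O(mn^9)$, as in~\cite{JM20}. Rounding is treated at the end of this section.

\subsection{Bounding the Maximum Inner Product}

The Laplacian of $\Phi$ in $\R^n$ vanishes. The key fact is that its Laplacian along $E(x)$ is still nonpositive, as long as $\Phi(x)<n$. Write $\partial_e^2$ for the second derivative in the direction $e$.

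\begin{lem}\label{lem:laplace}
Let $r>0$ be arbitrary. If $\Phi(x)<n$, then $E(x)\ne0$, and every orthonormal basis $e_1,\dots,e_d$ of $E(x)$ satisfies $\sum_j\partial_{e_j}^2\Phi(x)\le0$.
\end{lem}

\begin{proof}
Suppose $k$ indices are near. Each has $w_i(x)\ge1$. Hence $k<n$, the far weights sum to less than $n-k$, and $d\ge n-k\ge1$. Write $x-v_i=\rho_iz_i$ with $\rho_i=\norm{x-v_i}$. Differentiating twice gives
\[ \frac{r^2}{n-2}\sum_{j=1}^d\partial_{e_j}^2w_i(x)=\Bigl(\frac r{\rho_i}\Bigr)^{n}\Bigl(n\sum_{j=1}^d\ip{z_i}{e_j}^2-d\Bigr). \]
If $i$ is near, the inner products vanish and the right side is at most $-d\le-(n-k)$. If $i$ is far, it is at most $(r/\rho_i)^n(n-d)\le k\,w_i(x)$. The sum over all $i$ is therefore at most $-k(n-k)+k(n-k)=0$.
\end{proof}

\begin{remark}
If no algorithm is wanted, the proof is already over, even with $n$ in place of $n-2$. Let $\varphi\in(0,\pi/2)$ satisfy $m\sin^{n-2}\varphi<n$. Take $r=\sin\varphi$ and $0<\eta<n-\Phi(0)$. Minimize $\Phi(x)-\eta\norm x^2$ over the compact set where $\norm x\le\cos\varphi$ and all $\norm{x-v_i}\ge r$. Comparison with the origin shows that a minimizer has $\Phi(x)<n$. If $\norm x<\cos\varphi$, then all small steps in $E(x)$ stay in the set, yet by Lemma~\ref{lem:laplace} the objective has negative second derivative along some $e_j$. This is impossible. So $\norm x=\cos\varphi$, and~\eqref{eq:ball} gives $\ip{v_i}{x/\norm x}\le\cos\varphi$ for all $i$.
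\end{remark}

For the algorithm, we only have to check that steps of length $\eps$ are small enough.

\begin{lem}\label{lem:step}
If $\Phi(x)<n$ and $\norm{x-v_i}\ge s$ for all $i$, then some candidate $y=x\pm\eps e_j$ has $\Psi(y)\le\Psi(x)-\eps^2/2$.
\end{lem}

\begin{proof}
We use the classical bound on the Gegenbauer expansion. For a unit vector $e$, let $\zeta$ be a complex number of modulus $1$ with real part $\ip{z_i}{e}$. Then
\[ w_i(x+te)=w_i(x)\,(1+\zeta t/\rho_i)^{-(n-2)/2}\,(1+\bar\zeta t/\rho_i)^{-(n-2)/2}. \]
By the binomial series, the coefficient of $t^\ell$ is bounded in absolute value by that of $w_i(x)(1-t/\rho_i)^{-(n-2)}$, and hence by $w_i(x)(n/s)^\ell$. Put $q=n\eps/s\le1/9$, and average over the $2d$ candidates. The odd terms cancel, and the quadratic term is nonpositive by Lemma~\ref{lem:laplace}. So the average of $\Phi$ exceeds $\Phi(x)$ by at most
\[ n(q^4+q^6+\cdots)\le\frac{81}{80}\cdot\frac{n^5\eps^4}{s^4}\le\frac{81}{80}\cdot\frac{\eps^2}{n}<\frac{\eps^2}2. \]
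The average of $\norm y^2$ is exactly $\norm x^2+\eps^2$. Subtracting proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that after $t$ iterations
\begin{equation}\label{eq:inv}
\Psi(x)\le n-1-t\eps^2/2\qquad\text{and}\qquad\norm{x-v_i}\ge r-\eps\quad\text{for all }i.
\end{equation}
This holds at $t=0$, since $\Psi(0)=mr^{n-2}$ and $r<1$. If another iteration begins, then $\norm x<1$, so $\Phi(x)<n$. Thus the step is well defined, and Lemma~\ref{lem:step} preserves the first inequality. Distances to near poles increase, and distances to far poles remain above $r-\eps$. This preserves the second.

At the start of every iteration $\Psi(x)>-1$, so the algorithm stops after at most $\lceil2n/\eps^2\rceil$ iterations. Let $u=x/\norm x$ be the output. The final $x$ has $\cos\theta\le\norm x<\cos\theta+\eps$, so $(\cos\theta)u$ is within $\eps$ of $x$. Its distance to each $v_i$ therefore exceeds $r-2\eps>\sin\theta$, and~\eqref{eq:ball} gives $\ip{v_i}u<\cos\theta$. Finally,
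\[ \cos^2\theta=1-s^2\le2\ln\frac1s=\frac2{n-2}\ln\frac m{n-2}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jm}]
Let $L=\ln(m/n)>2$. If $L\ge n/2$, then $\sqrt{2L/n}\ge1$ and every unit vector works. Otherwise $n>2L>4$, and we apply Theorem~\ref{thm:main}. Since $\ln\frac m{n-2}\le L+\frac2{n-2}\le\frac n{n-2}L$, its output satisfies
\[ \max_i\ip{v_i}u\le\sqrt{\frac{2L}n}\cdot\frac n{n-2}\le\sqrt{\frac{2L}n}\Bigl(1+\frac4n\Bigr)\le\sqrt{\frac{2L}n}\Bigl(1+\frac2L\Bigr).\qedhere \]
\end{proof}

\paragraph{Rounding.}
For rational inputs, the algorithm also runs in time polynomial in the input length, with the output given as the direction of a rational vector. The slack in~\eqref{eq:param} lets us choose rational $r$ and $\eps\ge s^2/(2n^3)$ with $O(\log m)$ bits. For rational $x$, the near set and an orthogonal basis of $E(x)$ can be computed exactly. Compute the candidates and their values of $\Psi$ to $C\log m$ binary places, and round the threshold $\cos\theta$ up to the same precision.

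The numbers $1/\eps$ and $n/\eps^2$ are $m^{O(1)}$. So is $\norm{\nabla\Psi(y)}$ wherever $\norm y\le2$ and all $\norm{y-v_i}\ge s$. Hence, for a large absolute constant $C$, each step still lowers $\Psi$ by $\eps^2/3$, and the rounding displacements over the whole run sum to less than $\eps$. Then~\eqref{eq:inv} holds with $\eps^2/3$ and $r-2\eps$ in place of $\eps^2/2$ and $r-\eps$. The final rescaling moves $x$ by less than $2\eps$. Since $r-4\eps\ge s$, the conclusion is unchanged.

\section{Lower Bounds for Covering Problems}
\label{sec:cover}

Theorem~\ref{thm:main} is phrased in terms of a power of the sine, and so is the volume of a cap. Estimates of the following kind are standard~\cite[Corollary 3.2]{BW03}; we include a proof.

\begin{lem}\label{lem:cap}
For $n\ge3$, a cap of angular radius $\varphi<\pi/2$ has normalized volume $\delta\ge g(\varphi)/5$, where $g(t)=\sin^{n-1}t/(1+\sqrt n\cos t)$.
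\end{lem}

\begin{proof}
We have $\delta=\int_0^\varphi\sin^{n-2}t\,dt\big/\int_0^\pi\sin^{n-2}t\,dt$. As $\cos t\le e^{-t^2/2}$ for $|t|\le\pi/2$, the denominator is at most $\sqrt{2\pi/(n-2)}\le5/\sqrt n$. For $0\le t\le\varphi$ and $a=\sqrt n\cos t$,
\[ g'(t)=\sin^{n-2}t\left(\frac{(n-1)\cos t}{1+a}+\frac{\sqrt n\sin^2t}{(1+a)^2}\right)\le\sqrt n\,\sin^{n-2}t\cdot\frac{a+1}{1+a}. \]
So the numerator is at least $g(\varphi)/\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We have $m\ge n$, since a unit vector orthogonal to all the poles would be uncovered. Apply Theorem~\ref{thm:main} to the poles. Its output lies in some cap, so $\varphi>\theta$, that is, $m\sin^{n-2}\varphi>n-2$. Lemma~\ref{lem:cap} now gives the first bound.

Suppose $\delta\ge2^{-n}$. If $m\delta\ge n-2$, the second bound is immediate. Otherwise $\sin^{n-2}\varphi>(n-2)/m>2^{-n}$, so $\sin\varphi\ge1/8$. Also $n\cos^2\varphi<n\cos^2\theta\le6\ln(3m/n)$. Substituting these into the first bound gives the second.
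\end{proof}

As in~\cite{JM20}, the lower bound is algorithmic. Given $m\ge n$ caps that violate it, the descent finds an uncovered point.

\section{Further Questions}
\label{sec:questions}

Theorem~\ref{thm:cover} is weaker than the conjectured $\Omega(n)$ by a factor of order $(1+\sqrt n\cos\varphi)/\sin\varphi$. The potential charges each pole $\sin^{n-2}\varphi$ at the origin, which is more than the volume of its cap.

\begin{question}
Is there a kernel that satisfies an analogue of Lemma~\ref{lem:laplace} and gives $m\delta=\Omega(n)$ for every radius?
\end{question}

\end{document}
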